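\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{remark}
\newtheorem{exc}{Example}

\newcommand{\Ap}{\mathsf{A}_p}
\newcommand{\ap}{\mathsf{a}_p}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\defs}{\mathsf{Def}_{\mathcal F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\shend}{\mathcal{E}nd}
\newcommand{\shhom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
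\DeclareMathOperator{\id}{id}

\title[Algebraization of noncommutative deformations]{Algebraization of
noncommutative deformations \\ of coherent sheaves and holonomic D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Eriksen, a finite family of quasi-coherent modules with
finite dimensional cohomology has a noncommutative pro-representing hull,
defined by an infinite sequence of Massey products. We prove that the hull
and its versal family are algebraic for coherent sheaves with proper
support, and for holonomic D-modules with arbitrary singularities on any
smooth variety in characteristic zero. The hull is the completion of a
finitely presented algebra, the versal family comes from a pseudo-coherent
complex over this algebra, and the Massey products are generated by a
finite polynomial recursion.

\emph{Applications.} The hulls of families of coherent sheaves on proper
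schemes are exactly the completions of finitely presented pointed
algebras. Examples show that finite dimensional cohomology alone is not
enough for algebraization.
\end{abstract}

\maketitle

\section*{Introduction}

A deformation problem is usually solved in two steps. One constructs a
versal formal family over a complete ring, and one then shows that it comes
from a ring of finite type. For commutative base rings, the general tool
for the second step is the approximation theorem, see Artin \cite{Art}. We
know of no such tool for the noncommutative deformations introduced in
Laudal \cite{Lau}. In this paper we carry out the second step by other
means, for coherent sheaves and for holonomic D-modules.

We work over an algebraically closed field $k$. Write $\Ap$ for the
category of associative $k$-algebras $R$ with homomorphisms
$k^p\to R\to k^p$ composing to the identity, $I=I(R)$ for the kernel of the
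second one, and $\wh R$ for the $I$-adic completion. The finite dimensional
$R$ with nilpotent $I$ form the subcategory $\ap$. Let
$\sh F=\{\sh F_1,\dots,\sh F_p\}$ be quasi-coherent modules on a ringed
space $(X,\sh A)$. A deformation of $\sh F$ over $R\in\ap$ is a
quasi-coherent $\sh A\otimes R^\op$-module $\sh F_R$, flat over $R$, with a
$k^p$-linear isomorphism $\sh F_R\otimes_Rk^p\cong\bigoplus\sh F_i$. Flat
$R$-modules are projective, so on affine open sets this is Laudal's matric
freeness condition. The isomorphism classes form a functor $\defs$ on
$\ap$.

The main theorem of Eriksen \cite{Eri} states that $\defs$ has a
pro-representing hull if $X$ has a good $\sh A$-affine open cover and the
global Hochschild cohomology of $\sh F$ is finite dimensional in degrees
$1$ and $2$. The hull is the quotient of a completed path algebra $T^1$ by
the relations given by an obstruction morphism $o:T^2\to T^1$. These
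relations are formal power series, whose coefficients are generalized
Massey products. The applications in \cite{Eri} are to schemes and to
D-schemes.

We define an \emph{algebraization} of the versal deformation of $\sh F$ to
be a finitely presented algebra $S\in\Ap$ and a pseudo-coherent complex
$\sh F_S$ of $\sh A\otimes S^\op$-modules, of finite Tor-dimension over
$S$, such that the complexes $\sh F_S\otimes^L_SS/I^n$ are deformations of
$\sh F$ and make $\wh S$ a pro-representing hull of $\defs$. Our main
result is proved in sections \ref{s:lattices} -- \ref{s:hol}.

\begin{ithm}\label{A}
Let $X$ be a smooth variety over $k$ of characteristic $0$. The versal
noncommutative deformation of any finite family of holonomic
$\sh D_X$-modules has an algebraization $(S,\sh F_S)$ in which $\sh F_S$ is
a perfect complex.
\end{ithm}

Here $X$ need not be proper or quasi-projective, and the modules may have
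irregular singularities along arbitrary subvarieties. The proof uses the
corresponding result for coherent sheaves, which we obtain in section
\ref{s:coh} in any characteristic.

\begin{ithm}\label{B}
Let $X$ be a separated scheme of finite type over $k$. The versal
noncommutative deformation of any finite family of coherent sheaves on $X$
with proper support has an algebraization.
\end{ithm}

The hull is also algebraic for $\sh O_X$-coherent modules over a finitely
presented D-algebra on a proper scheme, see corollary \ref{c:dalg}.

Call a series in $T^1=k^p\langle\!\langle x\rangle\!\rangle$
\emph{algebraic} if it has the form $q(x,y(x))$, where $q$ is a
noncommutative polynomial and $y(x)$ is the solution without constant term
of a finite system $y_l=g_l(x,y)$, the $g_l$ being polynomials without
constant or linear terms. The following consequence sharpens the
description of the hull in \cite{Eri}, and shows that no further
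restriction holds for coherent sheaves.

\begin{ithm}\label{C}
In theorems \ref{A} and \ref{B}, the obstruction morphism can be chosen so
that all the relations are algebraic series. Moreover, a complete
$p$-pointed algebra is the hull of a family of coherent sheaves on a proper
scheme if and only if it is the completion of a finitely presented algebra
in $\Ap$.
\end{ithm}

In section \ref{s:ex} we show that the finiteness hypothesis of \cite{Eri}
is not enough for algebraization. In particular, properness cannot be
replaced by it in theorem \ref{B}, even for a line bundle. We stress that
$\sh F_S$ is a complex. It is a flat module on every infinitesimal
neighbourhood of the origin, but we do not prove that it can be chosen to
be a flat module over all of $S$.

The hull has been described by $A_\infty$-structures in Segal \cite{Seg},
Efimov, Lunts, Orlov \cite{ELO} and Kawamata \cite{Kaw}, and the theory has
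been extended to arbitrary Abelian categories in Bodzenta, Bondal
\cite{BB}. These results are formal. For sheaves on smooth complex
projective varieties, Toda \cite{To2} proved that the relations can be
chosen convergent, a weaker property than being algebraic. For stable
sheaves on projective varieties, theorem \ref{B} is essentially contained
in the quiver construction of Toda \cite{To1}, which depends on an ample
line bundle. Commutative analogues of theorem \ref{B} are due to Artin
\cite{Art} and To\"en, Vaqui\'e \cite{TV}, and a general formalism of
moduli functors on associative algebras is given in Pridham \cite{Pri}.

For D-modules, Nitsure, Sabbah \cite{NS} and Nitsure \cite{Nit} constructed
commutative moduli in the regular case with normal crossing singularities.
Porta, Teyssier \cite{PT} constructed moduli of Stokes data. These lie on
the other side of the transcendental Riemann--Hilbert correspondence, and
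do not give algebraic families of D-modules. Mochizuki \cite{Mo2} proved
that holonomic modules with bounded characteristic cycle occur as fibres of
one algebraic family, which is a different property from versality. We know
of no earlier proof of theorem \ref{A} even for commutative base rings.

It is remarked at the end of \cite{Eri} that the versal family of the
$\sh D_X$-module $\sh O_X$ on an elliptic curve has no algebraization. The
transition functions written there are indeed exponential series, but the
family is isomorphic to an algebraic one. In that example one may take the
universal line bundle with connection, over the universal vector extension
of the dual curve.

\section{Charts for functors of noncommutative rings}\label{s:charts}

Derived categories are regarded as $k$-linear stable $\infty$-categories,
and fibre products of spaces are homotopy fibre products. For a compactly
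generated category $\cat C$, let $\cat C_R$ be the category of right
$R$-modules in $\cat C$, and let $\sh M_{\cat C}(R)$ be its space of
objects. If $\cat C=D_{qc}(\sh A)$, then
$\cat C_R=D_{qc}(\sh A\otimes R^\op)$, and the compact objects are the
perfect complexes. For $F\in\cat C_S$ and $S\to R$, we write $F_R$ for the
derived base change, and $F_0=F_{k^p}$ for the \emph{special fibre}.

Modules over $R\in\ap$ have finite filtrations by $k^p$-modules. Hence any
$F\in\cat C_R$ is a finite iterated extension in $\cat C$ of summands of
$F_0$, and a morphism in $\cat C_R$ is invertible if its special fibre is.
For $\cat C=D_{qc}(\sh A)$, it also follows that $F_0$ is a sheaf if and
only if $F$ is a sheaf flat over $R$. So $\defs(R)$ is the set of
components of the fibre of $\sh M_{\cat C}(R)\to\sh M_{\cat C}(k^p)$ over
$\sh F$.

A surjection $R'\to R$ in $\ap$ with kernel $J$ is \emph{small} if
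$IJ=JI=0$. A morphism $\sh Y\to\sh X$ of functors from $\Ap$ to spaces is
\emph{smooth} if
\[ \sh Y(R')\to\sh Y(R)\times_{\sh X(R)}\sh X(R') \]
is surjective on components for every small surjection. Smoothness is
stable under composition and base change. A \emph{chart} of $\sh X$ at
$x\in\sh X(k^p)$ is a finitely presented $S\in\Ap$ and a point of
$\sh X(S)$ with special fibre $x$, such that $h_S=\Mor(S,-)\to\sh X$ is
smooth. The free product of two charts over $k^p$ is a chart of the product
functor.

We shall often use the following form of the acyclicity of a cone.
\begin{itemize}
\item[$(*)$] Let $\iota:K'\to K$ be a quasi-isomorphism, $c\in K'$ a
cocycle, and $b\in K$ an element with $\iota c+db=0$. Then there are
$a\in K'$ and $u\in K$ with $c+da=0$ and $b=\iota a+du$.
\end{itemize}

\begin{lem}\label{l:lift}
Let $\Lambda'\to\Lambda$ be a surjection of dg algebras whose kernel $N$
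has square zero. Let $P$ and $Q'$ be dg modules over $\Lambda$ and
$\Lambda'$ that are projective as graded modules. Then any homotopy
equivalence $\phi:P\to Q=Q'/Q'N$ lifts to a homotopy equivalence $P'\to Q'$
with $P'$ graded projective.
\end{lem}
\begin{proof}
Lift $P$ to a graded projective module, its differential to a derivation
$\delta$, and $\phi$ to a graded map. Apply $(*)$ to
$\Hom(P,P\otimes_\Lambda N)\to\Hom(P,Q\otimes_\Lambda N)$, with
$c=\delta^2$ and $b=d\phi-\phi\delta$. Then $\delta+a$ is a differential
and $\phi-u$ is a chain map. A contraction of the cone of $\phi$ lifts to a
map $h$ with $[d,h]$ unipotent, so the new cone is contractible.
\end{proof}

In particular, a lifting in the derived category of a bounded complex of
projective modules is represented by a lifting of the complex. It follows
that the functor of perfect complexes of $R$-modules has a chart at every
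point $V_0$. Its algebra represents the differentials on
$H^*(V_0)\otimes_{k^p}R$ with entries in $I(R)$.

\begin{lem}\label{l:loc}
Let $S\in\Ap$ be finitely presented, and let $V$ be a perfect complex of
$S$-modules. There is a morphism $S\to S'$ to a finitely presented algebra,
with $h_{S'}=h_S$ on $\ap$, such that $V_{S'}$ is represented by a complex
with terms $H^i(V_0)\otimes_{k^p}S'$.
\end{lem}
\begin{proof}
Let $\phi$ be a map of finitely generated projective $S$-modules with
$\phi_0$ invertible. Adjoining an inverse of $\phi$ takes finitely many
generators and relations, and does not change $h_S$ on $\ap$. In this way
we make each term $P$ of $V$ isomorphic to $P_0\otimes_{k^p}S$. If the
differential of $V_0$ is not zero, it has a nonzero invertible block. We
invert the corresponding block in $V$, cancel it, and repeat.
\end{proof}

We refer to this operation as \emph{localizing} $S$.

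Let $S^e=S^\op\otimes S$. For $K\in D(S^e)$ and $f:S\to R$, put
$K(R)=K\otimes^L_{S^e}R$. The main example is
\[ K(F,F')=\RHom_{\cat C_S}(F,F'\otimes_kS),\qquad
   K(F,F')(R)=\RHom_{\cat C_R}(F_R,F'_R), \]
for $F,F'\in\cat C_S$ with $F$ compact. The second formula holds since
$B\mapsto\RHom(F,F'\otimes^L_SB)$ commutes with colimits of bimodules $B$.
A cocycle $c\in K(S)$ of degree $1$ defines a \emph{linear problem}. This
is the functor over $h_S$ whose fibre over $f$ is the space of
null-homotopies of $f(c)$ in $K(R)$. Morphisms $F_R\to F'_R$ form a linear
problem with $c=0$. Null-homotopies of a given morphism $F\to F'$ form a
linear problem for $K(F,F')[-1]$.

Let $\cat Z\subseteq D(S^e)$ be the localizing subcategory generated by the
perfect complexes $Z$ with $Z\otimes^L_{S^e}(k^p)^e=0$. We say that $K$ is
\emph{perfect at the origin} if it is compact in $D(S^e)/\cat Z$. Such
complexes form a thick subcategory. It contains the colimit of any sequence
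of perfect complexes whose transition maps become invertible over
$(k^p)^e$.

We recall two standard facts. By Neeman \cite{Ne1}, section 2, a map from a
perfect complex to an object of $\cat Z$ factors through a perfect complex
in $\cat Z$, and the images of perfect complexes form a triangulated
subcategory that contains every compact object of $D(S^e)/\cat Z$ as a
summand. By Thomason \cite{Tho}, theorem 2.1, a triangulated subcategory
that contains every object as a summand contains $K\oplus K[n]$ for all $K$
and all odd $n$.

\begin{lem}\label{l:linear}
Let $S$ be finitely presented. A linear problem over $h_S$ has a chart at
every point if $K$ is perfect, or if $K$ is perfect at the origin and
$c=0$.
\end{lem}
\begin{proof}
In the first case, let $K$ be a bounded complex of finitely generated
projective modules. Then $K^0(R)$ is cut out of some $R^m$ by finitely many
polynomial equations. So the pairs $(f,y)$ with $y\in K^0(R)$, $dy=f(c)$
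and prescribed special fibre are represented by a finitely presented
algebra. It is smooth over the linear problem because
$K^{-1}(R')\to K^{-1}(R)$ is surjective.

In the second case, the two facts above give, for each odd $n$, a perfect
complex $P$ and a map $P\to K\oplus K[n]$ with cone in $\cat Z$. In
particular $K\otimes^L(k^p)^e$ is bounded, and $P(R)=K(R)\oplus K(R)[n]$
for $R\in\ap$. For large $n$, the last summand lies in negative degrees for
all such $R$. So the map from the linear problem for $P$ to that for $K$
is, on $\ap$, a projection with connected fibres. It is therefore smooth,
and the first case applies.
\end{proof}

\begin{prop}\label{p:hull}
Let $\mathsf D$ be a functor of noncommutative Artin rings with an
obstruction theory with finite dimensional cohomology
$\mathsf H^1,\mathsf H^2$, in the sense of \cite{Eri}, section 1. Let
$h_S\to\mathsf D$ be smooth, with $S$ finitely presented. Then $S$ has a
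finitely presented quotient whose completion is a hull of $\mathsf D$, and
the obstruction morphism can be chosen with algebraic relations.
\end{prop}
\begin{proof}
By smoothness, $(\mathsf H^1)^*$ embeds in $I/I^2$. Choose elements
$z_l\in e_iIe_j$ whose classes form a basis of a complement, and let
$S'=S/(z_l)$. Then $h_{S'}\to\mathsf D$ is bijective on tangent spaces. In
a small lifting situation for $S'$, choose a solution $f':S\to R'$. Then
$f'(z_l)\in J$. Adding to $f'$ a bimodule map $I/I^2\to J$ that vanishes on
$(\mathsf H^1)^*$ does not change its image in $\mathsf D(R')$, so we may
arrange that $f'(z_l)=0$. Hence $\wh{S'}$ is a hull.

Present $S'$ over $k^p$ by generators $x$, forming a basis of $I/I^2$, and
further generators $y_l\in I^2$. We may take the relations to be
$y_l=g_l(x,y)$, with $g_l$ of order at least two, together with finitely
many polynomials $q_j$. Solving for $y$ gives $\wh{S'}=T^1/\mathfrak a$,
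where $\mathfrak a$ is the closed ideal generated by the algebraic series
$q_j(x,y(x))$. The obstruction of the versal family is a surjection
$(\mathsf H^2)^*\to\mathfrak a/\overline{I\mathfrak a+\mathfrak aI}$, and
any bimodule lifting of it to $\mathfrak a$ is an obstruction morphism as
constructed in \cite{Eri}. We choose the lifting in the $k^p$-bimodule
spanned by the $q_j(x,y(x))$.
\end{proof}

The proposition applies to the obstruction theory of \cite{Eri}, and to the
usual one with $\mathsf H^n=(\Ext^n(\sh F_j,\sh F_i))$. These Ext groups
are finite dimensional in theorems \ref{A} and \ref{B}. The finiteness of
$\mathsf H^2$ is used only for the last assertion. It remains to construct
charts.

\section{Deformations of coherent sheaves}\label{s:coh}

Let $X$ be a proper scheme over $k$, let $\sh A$ be a coherent
$\sh O_X$-algebra, and let $\cat C=D_{qc}(\sh A)$. By Bondal, Van den Bergh
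\cite{BV}, theorem 3.1.1 and lemma 3.4.1, $D_{qc}(X)$ has a perfect
generator $\sh G_X$, and external products of perfect generators generate.
So $\sh G=\sh A\otimes^L\sh G_X$ is a compact generator of $\cat C$. Put
$V(F)=\RHom(\sh G,F)$.

There is an integer $c\ge0$ with the following property, for all $F$ and
$m$:
\begin{itemize}
\item[$(**)$] If one of $F$ and $V(F)$ has no cohomology in degrees
$[m-c,m+c]$, then the other has none in degree $m$.
\end{itemize}
One direction holds because $V$ has finite cohomological amplitude. For the
other, let $j:U\to X$ belong to a finite affine open cover. By Neeman
\cite{Ne2}, theorem 6.2, $j_*\sh O_U$ is obtained from a bounded range of
shifts of $\sh G_X^\vee$ by sums, summands and finitely many extensions.
Hence $R\Gamma(U,F)$ is obtained from $V(F)$ in the same way.

\begin{lem}\label{l:res}
For every $N$, there is a colimit preserving functor
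$\Phi:\cat C\to\cat C$, with a finite filtration whose quotients are shifts
of $\sh G\otimes_kV(-)$, and a morphism $\epsilon:\Phi\to\id$ whose cone
maps $\cat C^{\le0}$ to $\cat C^{\le-N}$.
\end{lem}
\begin{proof}
Let $B$ be a complex of $\sh A\boxtimes\sh A^\op$-modules on $X\times X$
with coherent cohomology in degrees $\le t$. By Lipman, Neeman \cite{LN},
theorem 4.1, there is a map to $B$ from a perfect complex of
$\sh O$-modules that is bijective on cohomology in degrees $\ge t$. After
extension of scalars to $\sh A\boxtimes\sh A^\op$, its cone has coherent
cohomology in degrees $\le t-1$. By iteration, $B$ receives a map from a
compact object $B'$ with cone in arbitrarily low degrees. Replacing $B'$ by
$B'\oplus B'[n]$ for large odd $n$, we may assume that $B'$ is a finite
iterated extension of shifts of $\sh G\boxtimes\sh G^\vee$. Take for $B$
the diagonal bimodule, and for $\Phi$ the integral functor with kernel
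$B'$. The bound follows because $X$ has finite cohomological dimension.
\end{proof}

Call $F\in\cat C_S$ \emph{finite} if $V(F)$ is perfect over $S$. Compact
objects are finite, since $X$ is proper. If $F$ is finite, then $\Phi F$ is
compact, and $(**)$ confines the cohomology of $F\otimes^L_SW$ to a bounded
interval independent of the module $W$. So $F$ is pseudo-coherent and of
finite Tor-dimension over $S$.

Let $F$ and $F'$ be finite. For large $N$, the spaces of morphisms
$F_R\to F'_R$ and $\Phi F_R\to F'_R$ agree for all $S\to R$. The bimodule
$K(\Phi F,F')$ is perfect, since $K(\sh G\otimes S,F')=V(F')\otimes_kS$.
\emph{Thus morphisms and homotopies between finite objects form linear
problems with perfect $K$.}

The next proof exhibits the moduli functor as a retract of a functor with
charts, as in the finiteness arguments of To\"en, Vaqui\'e \cite{TV}. The
passage to a retract is a variant of the trick of Mather \cite{Mat}, which
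was used for dg categories in Efimov \cite{Efi}.

\begin{thm}\label{t:coh}
The functor $\sh M_{\cat C}$ has a chart $(S,F_S)$ with $F_S$ finite at
every finite $F_0\in\cat C_{k^p}$. If $F_0$ is compact, then $F_S$ can be
chosen compact.
\end{thm}
\begin{proof}
Let $V(F_0)$ lie in degrees $[a,b]$. Let $\sh X\subseteq\sh M_{\cat C}$
consist of the $F$ such that $V(F)$ is perfect of Tor-amplitude in $[a,b]$.
By lemma \ref{l:lift} this inclusion is smooth, so it is enough to find a
chart of $\sh X$. Choose $\Phi$, with a filtration of length $l$, such that
$V$ maps the fibre of $\Phi F\to F$ into degrees $\le a-4c-2$ for all
$F\in\sh X(R)$ and all $R$.

Consider the category of filtered objects $0=T_0\to\dots\to T_l=T$ of
$\cat C_R$, equipped with perfect complexes $V_s$ of $R$-modules and
isomorphisms $T_s/T_{s-1}\cong\sh G\otimes_kV_s$. Let $\sh Y(R)$ be its
space of objects. Such an object is built by choosing successively $V_s$
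and a morphism $\sh G\otimes V_s\to T_{s-1}[1]$. So $\sh Y$ has charts, by
lemma \ref{l:linear}. The complex of morphisms between two objects has a
finite filtration with quotients $\RHom(V_s,V'_s)$ and
$\RHom(\sh G\otimes V_s,\sh G\otimes V'_t)$ for $t<s$. So morphisms in this
category also form linear problems with perfect $K$.

Let $\sh Y^\circ\subseteq\sh Y$ be given by the condition
$V(T)\cong V'\oplus V''$, with $V'$ of Tor-amplitude in $[a,b]$ and $V''$
in degrees $\le a-4c-2$. By $(**)$, such a $T$ has no cohomology strictly
between the degrees $a-3c-2$ and $a-c$. Put $rT=\tau_{\ge a-c}T$. By
$(**)$ again, $V(rT)$ lies in degrees $\ge a-2c$ and $V(\tau_{<a-c}T)$ in
degrees $\le a-2c-2$. Hence these complexes are $V'$ and $V''$. The
conditions on $V'$ and $V''$ are stable under base change, so $(**)$ shows
that the truncation commutes with base change. We obtain a morphism
$r:\sh Y^\circ\to\sh X$. For $F\in\sh X(R)$, the map $V(\Phi F)\to V(F)$
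splits for degree reasons. Hence $\Phi$ defines $i:\sh X\to\sh Y^\circ$,
and $\epsilon$ induces an equivalence $\epsilon:ri\to\id$.

Let $\sh Z$ be the functor of triples $(y,\phi,h)$, where
$y\in\sh Y^\circ$, $\phi:y\to iry$ is an isomorphism, and $h$ is a homotopy
from $\epsilon\circ r\phi$ to $\id_{ry}$. We claim that
$(y,\phi,h)\mapsto ry$ is an equivalence $\sh Z\to\sh X$. Its fibre over
$F$ consists of $y$, isomorphisms $\phi:y\to iF$ and $\psi:ry\to F$, and a
homotopy $h$ from $\epsilon\circ r\phi$ to $\psi$. The space of pairs
$(y,\phi)$ is contractible, and so is the space of pairs $(\psi,h)$ for
given $(y,\phi)$. This proves the claim.

Now take a chart of $\sh Y$ at $iF_0$. After localizing, it lies in
$\sh Y^\circ$. Adjoin a morphism $\phi$ by lemma \ref{l:linear}. Localize
so that $\phi$ is invertible on each $V_s$, and hence invertible. Finally
adjoin $h$ by lemma \ref{l:linear}. The result is a chart of
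$\sh Z\simeq\sh X$.

Suppose that $F_0$ is compact. Choose $\Phi$ anew, with $N$ so large that
the fibre $C$ of $\Phi F_0\to F_0$ has $\Ext^j(F_0,C)=0$ for $j\ge0$.
Sections of $\Phi F_R\to F_R$ are null-homotopies of a map between finite
objects, so they form a linear problem. Its fibres over $h_S(R)$ are
nonempty and connected for $R\in\ap$, so it is smooth over $h_S$. On a
chart of it, the family is a summand of a compact object.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
Embed $X$ as an open subscheme of a proper scheme, by Nagata's theorem. The
direct images of the $\sh F_i$ are coherent and have the same deformations.
Apply theorem \ref{t:coh} and proposition \ref{p:hull}, and restrict the
family to $X$.
\end{proof}

Let $\sh B$ be a coherent sheaf on $X\times X$ supported on the diagonal,
viewed as an $\sh O_X$-bimodule, and let
$\sh I\subseteq\bigoplus_{n\le d}\sh B^{\otimes n}$ be a coherent
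sub-bimodule. We call the quotient of the tensor algebra of $\sh B$ by
$\sh I$ a \emph{finitely presented D-algebra}. The enveloping algebra of a
coherent Lie algebroid is an example.

\begin{cor}\label{c:dalg}
The hull of a finite family of $\sh O_X$-coherent modules over a finitely
presented D-algebra on a proper scheme is the completion of a finitely
presented algebra.
\end{cor}
\begin{proof}
Let $(S,F_S)$ be a chart at the underlying coherent sheaves, and let
$\sh I'$ be the homotopy pullback of $\sh I$ to the sum of the derived
tensor powers of $\sh B$. For $R\in\ap$, a module structure on $F_R$ is a
morphism $\sh B\otimes^LF_R\to F_R$ with a null-homotopy of the induced map
$\sh I'\otimes^LF_R\to F_R$. Approximate $\sh B$ and $\sh I'$ by compact
kernels, as in lemma \ref{l:res}. This shows that these data form two
successive linear problems with perfect $K$. Apply lemma \ref{l:linear} and
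proposition \ref{p:hull}.
\end{proof}

\section{De Rham complexes of good lattices}\label{s:lattices}

In sections \ref{s:lattices} -- \ref{s:hol}, $k$ has characteristic $0$.
For a smooth variety $Y$ of dimension $n$, let $\cat D(Y)$ be the derived
category of quasi-coherent right $\sh D_Y$-modules, and put
$\sh M_Y=\sh M_{\cat D(Y)}$. We use freely the functors $f_*$ and $f^!$,
which commute with colimits, together with base change, Kashiwara's
equivalence and the preservation of holonomicity. A \emph{connection} is a
vector bundle with an integrable connection.

An \emph{$\Omega$-module} is a bounded dg module $\sh N$ over the de Rham
algebra $\Omega_Y$, with quasi-coherent terms. Following Saito \cite{Sai},
we put
\[ \Ind\sh N=\sh N\otimes_{\sh O}\sh D_Y,\qquad
 d(\nu\otimes P)=d\nu\otimes P+\textstyle\sum_idx_i\,\nu\otimes\partial_iP. \]
This is exact in $\sh N$ and functorial for differential operators. For a
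left $\sh D_Y$-module $N$, the complex $\Ind(\Omega_Y\otimes N)$ resolves
$\Omega^n_Y\otimes N[-n]$, and we use this to pass between left and right
modules. We call a map of $\Omega$-modules a \emph{$\sh D$-equivalence} if
$\Ind$ makes it a quasi-isomorphism. It is then a quasi-isomorphism, since
$\sh N=\Ind\sh N\otimes^L_{\sh D}\sh O_Y$.

Let $D\subset Y$ be a simple normal crossing divisor, and let $L$ be a
vector bundle on $Y$ with a connection $\nabla$ on $Y\setminus D$. We call
$L$ a \emph{good lattice} if its completion at every closed point is a
direct sum $\bigoplus L_\varphi$ with the following properties:
\begin{enumerate}
\item $\nabla-d\varphi$ is a logarithmic connection on $L_\varphi$.
\item Each $\varphi$ is zero, or a unit times $x^{-a}$, where $x^a\ne1$ is
a monomial in the local equations $x_i$ of the components of $D$.
\item The eigenvalues of the residues of $\nabla-d\varphi$, called the
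\emph{exponents}, lie in a finite set independent of the point.
\end{enumerate}

We use the following theorem of Kedlaya \cite{Ked}, theorems 5.3.4 and
8.1.3, and Mochizuki \cite{Mo1}, theorem 16.2.1. See Esnault, Sabbah
\cite{ES}, sections 2 and 4.3, for this formulation.
\begin{itemize}
\item[(KM)] Let $E$ be a connection on a smooth quasi-projective variety.
Any projective compactification is dominated by a projective simple normal
crossing compactification with the following property. Formally at each
closed point, after extracting $e$-th roots of the $x_i$ for a fixed $e$,
$E$ is a sum of regular connections twisted by forms $d\varphi$, where the
$\varphi$ and their differences satisfy (2) modulo regular functions. On
any compactification where this holds with $e=1$, there is a unique lattice
satisfying (1) whose exponents lie in a fixed admissible set of
representatives of $k/\mathbb Z$.
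\end{itemize}
The $\varphi$ are unique modulo regular functions. The lattice is the
Deligne--Malgrange lattice. It satisfies (3), since its exponents along a
component of $D$ are, modulo $\mathbb Z$, the Turrittin--Levelt exponents
at the generic point of that component.

\begin{lem}\label{l:model}
Let $U$ be a smooth irreducible locally closed subvariety of a proper
variety $X$, and let $E=\bigoplus E_s$ be a finite sum of connections on
$U$. After replacing $U$ by a dense affine open subset, there exist:
\begin{enumerate}
\item[(a)] a projective simple normal crossing pair $(Y,D)$ with an action
of a finite group $G$, and an invariant morphism $g:Y\to X$ that makes
$Y\setminus D$ a $G$-torsor over $U$,
\item[(b)] an equivariant lattice $L=\bigoplus L_s$ in $g^*E$ such that $L$
and $\shend\,L$ are good, and no exponent of $\shend\,L$ is a nonzero
integer.
\end{enumerate}
\end{lem}
\begin{proof}
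We may assume $U$ affine. Apply (KM) to a compactification that maps to
$X$, and cover the result by finitely many open sets with local equations
$x_i$. Adjoin the $e$-th roots of all these to the function field, and let
$G$ be the Galois group. Shrink $U$ so that the extension is unramified
over it. Let $(Y,D)$ be an equivariant log resolution of the normalization.
The conclusion of (KM) holds on $Y$ with $e=1$. The Deligne--Malgrange
lattice is equivariant and compatible with the direct sum, by uniqueness.
\end{proof}

For a lattice $L$, put $\sh L=\Omega_Y(\log D)\otimes L$ and
\[ \sh K(L)=\{\omega\in\sh L:\nabla\omega\in\sh L\}. \]
This is the kernel of the $\sh O_Y$-linear map $\sh L\to\sh L(*D)/\sh L$
induced by $\nabla$. It is therefore an $\Omega$-module with coherent
terms, and its formation commutes with completion and with twists by
divisors supported on $D$. By the Leibniz rule, $\sh K(\shend\,L)$ is a dg
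algebra that acts on $\sh K(L)$. This multiplicativity is our reason for
using $\sh K(L)$ in place of the larger complexes of Deligne \cite{Del} and
Esnault, Sabbah \cite{ES}, for which analogues of the next lemma are known.

Let $L$ be good. On a formal summand with $\varphi=0$ we have
$\sh K(L_\varphi)=\sh L_\varphi$. On any other summand, choose coordinates
with $\varphi=x^{-a}$. Then $d\varphi=x^{-a}\theta$, where
$\theta=-\sum a_i\,dx_i/x_i$ is part of a basis of the logarithmic
$1$-forms, and
\begin{equation}\label{e:K}
\sh K(L_\varphi)=x^a\sh L_\varphi+\theta\wedge\sh L_\varphi.
\end{equation}
In particular, the terms of $\sh K(L)$ are locally free.

\begin{lem}\label{l:acyclic}
Let $L$ be good, and assume that $0$ is not an exponent along the component
$D_1$ of $D$. Then $\sh K(L(-D_1))\to\sh K(L)$ is a $\sh D$-equivalence.
\end{lem}
\begin{proof}
By faithful flatness, we may complete at a closed point of $D_1$ and assume
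$L=L_\varphi$. It is enough to find an $\sh O$-linear map $h$ of degree
$-1$ on $\sh K(L)$ such that $[\nabla,h]$ induces an $\sh O$-linear
automorphism of $\sh K(L)/x_1\sh K(L)$. Let $\iota$ be contraction with
$\xi=x_1\partial_1$, and let $\ell=[\nabla-d\varphi,\iota]$ be the Lie
derivative. It preserves $\sh K(L)$, by (\ref{e:K}).

If $\varphi=0$ or $a_1=0$, then $h=\iota$ preserves $\sh K(L)$, and
$[\nabla,h]=\ell$. In this case $\sh K(L)$ is the tensor product of $L$
with a free module that has a basis of $\xi$-invariant forms. So $\ell$
acts modulo $x_1$ by the residue, which is invertible.

If $a_1>0$, then $h=x^a\iota$ preserves $\sh K(L)$, and
\[ [\nabla,h]=-a_1+x^a(\ell-\theta\wedge\iota). \]
The operator in parentheses preserves $\sh K(L)$. So $[\nabla,h]=-a_1$
modulo $x_1$.
\end{proof}

Twisting by $mD_1$ subtracts $m$ from the exponents along $D_1$. Hence, for
any reduced divisor $\Delta\subseteq D$, the map
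$\sh K(L(m\Delta))\to\sh K(L((m+1)\Delta))$ is a $\sh D$-equivalence when
$|m|$ is large.

\begin{lem}\label{l:bir}
Let $L$ be good on $(Y,D)$. Let $\pi:W\to Y$ be projective, birational and
an isomorphism over $Y\setminus D$, with $(W,\pi^{-1}D)$ a simple normal
crossing pair. Then $R\pi_*\sh K^q(\pi^*L)=\sh K^q(L)$ for all $q$.
\end{lem}
\begin{proof}
We have $R\pi_*\Omega^q_W(\log\pi^{-1}D)=\Omega^q_Y(\log D)$, see
Musta\c t\u a, Popa \cite{MP}, theorem 31.1. By flat base change and the
projection formula, it remains to treat a formal summand of rank one with
$\varphi=x^{-a}$. Near the closed fibre, $\pi^*\varphi$ again has the form
in (2), so $\pi^*\theta$ vanishes nowhere. Put
$Z^q=\theta\wedge\Omega^{q-1}(\log)$. On both $Y$ and $W$, there are exact
sequences
\[ 0\to Z^q\to\Omega^q(\log)\to Z^{q+1}\to0,\qquad
   0\to Z^q\to\sh K^q\to x^aZ^{q+1}\to0. \]
The first gives the assertion for $Z^q$ by induction on $q$, and the second
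then gives it for $\sh K^q$.
\end{proof}

\section{Deformations of complexes of connections}\label{s:conn}

Fix data as in lemma \ref{l:model}, and put $\sh K=\sh K(\shend\,L)$. We
construct versal families on $U$ that differ from their special fibre only
by forms in $\sh K$. In particular, their irregular part is constant.

By Jouanolou's construction \cite{Jou}, applied to an equivariant
projective embedding, there is an equivariant torsor $\rho:\wt Y\to Y$
under a vector bundle, with $\wt Y$ affine. For an $\Omega$-module $\sh N$,
put $\wt{\sh N}=\rho_*\Omega_{\wt Y}\otimes_{\Omega_Y}\sh N$. This is exact
in $\sh N$, and its terms have no higher cohomology. A complex $Q$ of
$\sh O_Y$-modules is an $\Omega$-module on which forms of positive degree
act by zero, and then $\wt Q=\rho_*\Omega_{\wt Y/Y}\otimes Q$ is a
resolution of $Q$. Filtering by degree, we see that $\sh N\to\wt{\sh N}$ is
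always a $\sh D$-equivalence.

The dg algebra $A=\Gamma(Y,\wt{\sh K})$ has a finite multiplicative
filtration $F^q$, induced by $\sh K^{\ge q}$. Put $A_q=A/F^{q+1}$, so that
$A_n=A$. Let $\sh X_q(R)$ be the ordinary groupoid of $G$-equivariant right
dg modules over $A_q\otimes R$ that are finitely generated and projective
as graded modules. These are cohesive modules in the sense of Block
\cite{Blo}. For $\sh P\in\sh X_n(R)$ and a left dg $\sh K$-module $\sh N$,
put
\[ \sh P\star\sh N=\sh P\otimes_A\wt{\sh N}. \]
This is an $\Omega$-module with an action of $R$, and it is exact in
$\sh N$.

A \emph{strict complex} over $R$ is a bounded complex $P$ of equivariant
right $\sh K^0\otimes R$-modules that are finitely generated and projective
on affine open sets. Since $Y$ has an equivariant ample line bundle, every
equivariant perfect complex is represented by a strict one. A strict
complex defines $\Gamma\wt P\in\sh X_0(R)$. Since $\wt Y$ is affine, we
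have
\begin{equation}\label{e:adj}
\Hom(\Gamma\wt P,\sh Q)=\Hom(P,\sh Q\star\sh K^0)
=\RHom(P,\sh Q\star\sh K^0)
\end{equation}
for $\sh Q\in\sh X_0(R)$. In particular, $P\mapsto\Gamma\wt P$ embeds the
category of perfect complexes fully in the homotopy category of such
modules.

Let $\varepsilon_s\in A$ be the projector onto $L_s$. We call
$\sh P\in\sh X_n(S)$ \emph{admissible} if $\sh P/F^1\cong\Gamma\wt P$ for a
strict complex $P$, and each summand $\sh P_0e_i$ of the special fibre is
homotopy equivalent to a finite iterated extension of shifts of the modules
$\varepsilon_sA$. This condition is stable under base change, and it has
two consequences:
\begin{enumerate}
\item[(P1)] $\sh P\star\sh N$ has a finite filtration with quotients
$(P\otimes_{\sh K^0}\sh N^q)^\sim[-q]$. If $\sh N^q$ is a vector bundle,
then $P\otimes_{\sh K^0}\sh N^q$ is perfect over $\sh O_Y\otimes S$.
\item[(P2)] The functor $\sh P_0\star-$ preserves $\sh D$-equivalences.
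\end{enumerate}

Let $\sh N_\infty=\sh K(L)(*D)$, the de Rham complex of $g^*E$. We put
\[ \Psi(\sh P)=\Gamma(Y\setminus D,\Ind(\sh P\star\sh N_\infty))^G. \]
The torsor $\rho$ is a vector bundle over the affine variety
$Y\setminus D$. So $\Psi(\sh P)$ is a bounded complex of projective right
$\sh D(U)\otimes R$-modules.

\begin{prop}\label{p:conn}
Let $B\in\cat D(U)_{k^p}$ be bounded, and assume that the nonzero
cohomology modules of the $Be_i$ are among the $E_s$. Then $\sh M_U$ has a
chart $(S,\Psi(\sh P))$ at $B$ with $\sh P$ admissible.
\end{prop}
\begin{proof}
By lemmas \ref{l:model} and \ref{l:acyclic}, $\sh K\to\sh K(*D)$ is a
quasi-isomorphism. Hence $A^G$ computes the de Rham cohomology of
$\shend\,E$ on $U$. In other words, its action on the resolution $\Psi(A)$
of $E$ is a quasi-isomorphism $A^G\to\End(\Psi(A))$. So $\Psi$ induces
quasi-isomorphisms on complexes of morphisms between iterated extensions of
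shifts of the $\varepsilon_sA$, and $B\cong\Psi(\sh P_0)$ for some
$\sh P_0$ of this kind.

By (\ref{e:adj}), $\sh P_0/F^1$ is homotopy equivalent to $\Gamma\wt P_0$
for a strict complex $P_0$. Apply theorem \ref{t:coh} to right modules over
the coherent algebra $\sh K^0\rtimes G$ on $Y/G$. We get a chart $(S,P)$ at
$P_0$, with $P$ strict. By repeated use of lemma \ref{l:lift}, we may
assume that $\sh P_0/F^1$ is equal to the special fibre of $\Gamma\wt P$.

\emph{Step 1: $(S,\Gamma\wt P)$ is a chart of $\sh X_0$.} Let $R'\to R$ be
small with kernel $J$, let $f:S\to R$, and let $\sh Q\in\sh X_0(R')$ lift
$\Gamma\wt P_R$. Then $\sh Q\star\sh K^0$ lifts $P_R$ in the derived
category. So there are a lifting $f'$ of $f$ and an isomorphism
$P_{R'}\to\sh Q\star\sh K^0$ in the derived category that lifts the given
one. By (\ref{e:adj}) it is represented by a chain map
$\Gamma\wt P_{R'}\to\sh Q$. Homotopies lift from $R$ to $R'$, so we may
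assume that this map reduces to the identity. It is then an isomorphism.

\emph{Step 2: from $\sh X_{q-1}$ to $\sh X_q$.} Let $(S,\sh P)$ be a chart
of $\sh X_{q-1}$ at $\sh P_0/F^q$, with $\sh P/F^1=\Gamma\wt P$. Lift
$\sh P$ to a graded projective $A_q\otimes S$-module with an equivariant
derivation $\delta$. After a base change $S\to R$, its endomorphisms that
vanish modulo $F^q$ form the complex $K(R)$, where
\[ K=\Hom(P,(P\otimes_{\sh K^0}\sh K^q)^\sim\otimes_kS)[-q]. \]
This is a bounded complex of projective $S^e$-modules. It represents
$K(P,P\otimes_{\sh K^0}\sh K^q)[-q]$, which is perfect since both arguments
are finite and $P$ is compact. Choose a homotopy equivalence
$\iota:K'\to K$, with $K'$ bounded and finitely generated projective. The
curvature $\delta^2$ is a $2$-cocycle in $K(S)$. After changing $\delta$,
it equals $\iota c$ for a cocycle $c\in K'(S)$.

Each pair $(f,y)$ with $y\in K'^1(R)$ and $dy+f(c)=0$ gives an object of
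$\sh X_q(R)$, with differential $\delta+\iota y$. By $(*)$, some pair over
$k^p$ gives an object isomorphic to $\sh P_0/F^{q+1}$. The pairs with this
special fibre are represented by a finitely presented algebra, and we claim
that it is a chart. Let $\sh Q\in\sh X_q(R')$ lift the object given by
$(f,y)$. By assumption, we can lift $f$ to $f'$ and identify $\sh Q/F^q$
with $\sh P_{R'}$. By projectivity, this extends to an identification of
graded modules over $A_q\otimes R'$, compatible with the given one over
$R$. Lift $y$ to $y'$. The differential of $\sh Q$ is then
$\delta+\iota y'+b$ with $b\in K^1\otimes_{S^e}J$, and
\[ \iota(dy'+f'(c))+db=0. \]
Apply $(*)$ to $\iota\otimes J$. The pair $(f',y'+a)$ solves the equation,
and $1+u$ gives an isomorphism between $\sh Q$ and the corresponding object
that reduces to the identity. This proves the claim.

By induction, $\sh X_n$ has a chart $(S,\sh P)$ at $\sh P_0$ with $\sh P$
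admissible.

\emph{Step 3: $(S,\Psi(\sh P))$ is a chart of $\sh M_U$.} Lift $\sh P_R$ to
a graded projective module over $R'$ with a derivation $\delta$. By lemma
\ref{l:lift}, any lifting of $\Psi(\sh P_R)$ to $R'$ is given by a
differential $\Psi(\delta)+b$, with
$b\in\End^1(\Psi(\sh P_0))\otimes_{(k^p)^e}J$. Then $\Psi(\delta^2)+db=0$.
Apply $(*)$ to the quasi-isomorphism
$\End(\sh P_0)\to\End(\Psi(\sh P_0))$, tensored with $J$. It shows that the
given lifting is isomorphic to the image under $\Psi$ of the lifting
$\delta+a$ of $\sh P_R$. By step 2, the latter is induced by a lifting of
$f$.
\end{proof}

\section{Deformations of holonomic D-modules}\label{s:hol}

Let $X$ be smooth and proper, and keep the notation of section
\ref{s:conn}. We first approximate the direct image of $\Psi(\sh P)$ on $X$
by compact objects. We then glue these along a stratification.

For an $\Omega$-module $\sh N$ whose terms are vector bundles, let
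$\sh N^*=\shhom_{\Omega}(\sh N,\Omega_Y)$. As a graded sheaf, this is
$\shhom_{\sh O}(\sh N,\Omega^n_Y)[-n]$, so $\sh N^{**}=\sh N$. Suppose that
$\sh N$ is a left dg $\sh K$-module, and that $\sh P$ is admissible over
$S$, with dual module $\sh P^\vee$. For a bounded complex $N$ of left
$\sh D_Y$-modules, we have
\begin{multline}\label{e:dual}
R\Gamma(Y,(\sh N^*\star\sh P^\vee)\otimes_{\sh O}N)\\ \cong
\RHom_{\cat D(Y)_S}(\Ind(\sh P\star\sh N),\Ind(\Omega_Y\otimes N)\otimes_kS),
\end{multline}
naturally in $N$ and $\sh N$. Indeed, evaluation maps the global sections
on the left to the $\Omega$-linear maps
$\sh P\star\sh N\to\wt\Omega_Y\otimes N\otimes_kS$, and we apply $\Ind$. To
see that this is a quasi-isomorphism, filter $\sh N$ by degree. By (P1),
the assertion becomes the usual adjunction between $\sh O$-modules and
induced $\sh D$-modules, for the perfect complexes
$P\otimes_{\sh K^0}\sh N^q$.

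Put $\sh N_m=\sh K(L^\vee(-mD))^*$. These are equivariant left dg
$\sh K$-modules, and they form an increasing sequence with union
$\sh N_\infty$. Without the twist by $\sh P$, formula (\ref{e:dual}) says
that $\Ind\sh N_m$ corepresents the functor
$R\Gamma(Y,\Ind\sh K(L^\vee(-mD))\otimes^L_{\sh D}-)$. By lemma
\ref{l:acyclic}, it follows that $\sh N_m\to\sh N_\infty$ is a
$\sh D$-equivalence for large $m$. For $m\le\infty$, put
\[ \Psi_m(\sh P)=(g_*\Ind(\sh P\star\sh N_m))^G\in\cat D(X)_S. \]
Then $\Psi_\infty(\sh P)$ is the direct image of $\Psi(\sh P)$ under
$U\to X$, and it is the colimit of the $\Psi_m(\sh P)$. For finite $m$, the
object $\Psi_m(\sh P)$ is compact, by (P1) and because $g$ is proper. For
large $m$, the map $\Psi_m(\sh P)\to\Psi_\infty(\sh P)$ is invertible on
special fibres, by (P2).

The next finiteness statement is the reason for keeping the irregular part
constant. Its analogue fails for the de Rham cohomology of the family
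$e^{tx}$ on the affine line, which is a shift of $k[t,t^{-1}]/k[t]$.

\begin{prop}\label{p:fin}
Let $\sh P$ and $\sh P'$ be admissible over $S$, for two possibly different
sets of data as in lemma \ref{l:model}. Then
$K(\Psi_m(\sh P),\Psi_\infty(\sh P'))$ is perfect at the origin for every
finite $m$.
\end{prop}
\begin{proof}
We mark the data for $\sh P'$ by primes, and put $Y^\circ=Y'\setminus D'$.
Summands preserve the property, so we may omit the invariants. By
adjunction, we must consider the maps from $\Ind(\sh P\star\sh N_m)$ to
$g^!g'_*\Ind(\sh P'\star\sh N'_\infty)$. For an open subset
$V\subseteq Y\times Y^\circ$, let $N_V$ be the derived direct image on $Y$
of $(\sh O_Y\boxtimes(\sh P'\star\sh N'_\infty))|_V$. This is a complex of
left $\sh D_Y$-modules. By base change and the localization triangle, the
target above is, up to shift, the fibre of $N_{Y\times Y^\circ}\to N_V$,
where $V$ is the complement of $Y\times_XY^\circ$.

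Put $L''=L^\vee(-mD)\boxtimes L'$ and $\sh P''=\sh P^\vee\otimes_k\sh P'$.
On $Y\times Y^\circ$, the lattice $L''$ is good and
$\sh K(L'')=\sh N_m^*\boxtimes\sh N'_\infty$. By (\ref{e:dual}) and the
projection formula, it is therefore enough to show that
\[ C_V=R\Gamma(V,\sh P''\star\sh K(L''))\in D(S^e) \]
is perfect at the origin for every open $V\subseteq Y\times Y^\circ$.

Blow up the complement of $V$ in $Y\times Y'$, and apply (KM) to the
connection $L''$ on $V\setminus(D\times Y')$. We get a projective simple
normal crossing compactification $W$ of this open set, and a morphism
$\pi:W\to Y\times Y'$, such that $\Delta=W\setminus\pi^{-1}V$ is a union of
boundary components. The lattice $\pi^*L''$ is good. Indeed, the formal
decompositions of $L$ and $L'$ give a decomposition as in (1), with the
functions $\pi^*(\varphi'-\varphi)$. These satisfy (2) modulo regular
functions, by the uniqueness of the functions in (KM). The exponents are
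integral combinations of those of $L^\vee(-mD)$ and $L'$, with coefficients
bounded by the multiplicities of the pullbacks of $D$ and $D'$. So (3)
holds.

Logarithmic forms pull back to logarithmic forms. Hence $\sh K^\op$ and
$\sh K'$ act on $\sh K(\pi^*L''(l\Delta))$ for every $l$. We can thus form
\[ C_l=R\Gamma(W,\sh P''\star\sh K(\pi^*L''(l\Delta))), \]
using the pullback to $W$ of the torsor $\wt Y\times\wt Y'$. This pullback
need not be affine, but (P1) and (P2) hold for it as before. The colimit of
the $C_l$ is the cohomology over $\pi^{-1}V$. It equals $C_V$, by lemma
\ref{l:bir} applied to the quotients in (P1). Each $C_l$ is perfect over
$S^e$, by (P1) and because $W$ is proper. For large $l$, the map
$C_l\to C_{l+1}$ is invertible over $(k^p)^e$, by lemma \ref{l:acyclic} and
(P2). Hence $C_V$ is perfect at the origin.
\end{proof}

\begin{thm}\label{t:hol}
Let $X$ be a smooth variety, and let $M\in\cat D(X)_{k^p}$ be a bounded
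complex with holonomic cohomology. Then $\sh M_X$ has a chart at $M$ whose
family is a perfect complex.
\end{thm}
\begin{proof}
The direct image under an embedding of smooth varieties is fully faithful
and commutes with base change, and its image is a thick subcategory. It
therefore identifies the deformations of an object over $R\in\ap$ with
those of its image. By the theorems of Nagata and Hironaka, we may thus
assume that $X$ is proper, and restrict the family afterwards.

By Noetherian induction, choose open sets
$\emptyset=X_0\subset\dots\subset X_r=X$ as follows. Each
$U_s=X_s\setminus X_{s-1}$ is smooth, irreducible and affine, with
inclusion $i_s:U_s\to X$. The cohomology modules of the $i_s^!Me_i$ are
connections, and they admit data as in lemma \ref{l:model} without further
shrinking. Let $M^s$ be the direct image of $M|_{X_s}$ on $X$, and let
$B^s=i_{s*}i_s^!M$. We have triangles
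\[ B^s\to M^s\to M^{s-1}\to B^s[1]. \]
We show by induction that $\sh M_X$ has a chart at $M^s$ whose family is a
finite iterated extension of objects $\Psi_m(\sh P)$, with $m$ finite and
$\sh P$ admissible. This is clear for $M^0=0$, and the case $s=r$ proves
the theorem.

The triangle above exists functorially for every direct image from $X_s$,
and it commutes with base change. It is the unique triangle whose outer
terms are direct images from $U_s$ and $X_{s-1}$. So for $R\in\ap$, the
space of deformations of $M^s$ is equivalent to the space of deformations
of the arrow $M^{s-1}\to B^s[1]$, including its source and target.

By induction and proposition \ref{p:conn}, we have charts at $M^{s-1}$ and
at $B^s$. Let $S$ be their free product, with the two families $T$ and
$\Psi_\infty(\sh P)$. By proposition \ref{p:fin},
$K(T,\Psi_\infty(\sh P)[1])$ is perfect at the origin. So lemma
\ref{l:linear} gives a chart $S'$ of the functor of arrows, with a
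universal arrow $T_{S'}\to\Psi_\infty(\sh P_{S'})[1]$. Since $T_{S'}$ is
compact, this arrow factors through $\Psi_m(\sh P_{S'})[1]$ for all large
$m$. Let $T'$ be the fibre of $T_{S'}\to\Psi_m(\sh P_{S'})[1]$. For large
$m$, it agrees with the fibre of the universal arrow after every base
change to $\ap$. Hence $(S',T')$ is a chart at $M^s$ of the required form.
\end{proof}

Theorem \ref{A} follows from theorem \ref{t:hol} and proposition
\ref{p:hull}. The same proposition gives the first assertion of theorem
\ref{C}. Passing to the commutativization of $S$ gives an algebraization of
the commutative versal deformation of a holonomic module.

We remark that if $X$ is affine, the versal family is also induced by a
finitely presented module. Represent $\sh F_S$ by a bounded complex $P$ of
finitely generated projective modules. If its top degree $m$ is positive,
choose $\sigma:P^m\to P^{m-1}$ with $d\sigma\equiv1$ modulo $I$. The cone
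of the map $(\sigma,1)$ from the complex $d\sigma:P^m\to P^m$ to $P$
induces the same formal family, and it is homotopy equivalent to a complex
in degrees $<m$. We repeat this until $m=0$, and take $H^0$.

\section{Realization of hulls and counterexamples}\label{s:ex}

The following result holds in any characteristic. Together with theorem
\ref{B}, it completes the proof of theorem \ref{C}.

\begin{prop}\label{p:real}
For every finitely presented $S\in\Ap$, the algebra $\wh S$ is the hull of
a family of $p$ vector bundles on a smooth projective variety.
\end{prop}
\begin{proof}
A deformation over $R$ of the $p$ one-dimensional $S$-modules given by
$S\to k^p$ is a morphism $S\to R$ in $\Ap$, up to conjugation by elements
of $1+I(R)$ that commute with $k^p$. Such elements lift along surjections,
and they act trivially if $I(R)^2=0$. So the hull of this family is
$\wh S$.

Present $S$ over $k$ by generators $z_1,\dots,z_m$ and relations of degree
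at most two. Consider the quiver with three ordered vertices and arrows
$z_0,\dots,z_m$ between consecutive vertices. Let $\Lambda$ be its path
algebra modulo $z_0z_i=z_iz_0$ and the relations of $S$, homogenized by
$z_0$. The finite dimensional $S$-modules are equivalent to the
representations of $\Lambda$ in which both arrows $z_0$ are invertible, and
these are closed under extensions. By Orlov \cite{Orl}, theorem 2.6, there
is an exact functor from representations of $\Lambda$ to vector bundles on
a smooth projective variety that is fully faithful on bounded derived
categories. The composite is exact and fully faithful, and its image is
closed under extensions. It therefore identifies the deformation functors.
\end{proof}

We end with two families that satisfy the hypotheses of the main theorem of
\cite{Eri}, but have no algebraization.

\begin{exc}
Let $k=\mathbb C$ and
\[ H=k[[x,y,t]]/\bigl(xy(y-x)(y-(3+t)x)(y-(3+e^t)x)\bigr). \]
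This is not the completion of a local ring of a variety, by Whitney
\cite{Whi}, example 14.1, and Artin approximation. The residue field is a
coherent sheaf on $\Spec H$ with finite dimensional Ext groups. Its hull is
$H$, as in the proof of proposition \ref{p:real}. If $H=\wh S$ with $S$
finitely presented, then $H$ would also be the completion of the
commutativization of $S$, which is impossible.
\end{exc}

\begin{exc}
We show that theorem \ref{B} fails without properness. Let $k$ have
characteristic $0$, and let $A$ be a simple Abelian surface. Let $Z\to A$
be the $\mathbb G_a$-torsor with a nonzero class $v\in H^1(A,\sh O_A)$.
Filter $\sh O_Z$ by the degree along the fibres. The resulting spectral
sequence starts with $\bigwedge H^1(A,\sh O_A)\otimes k[s]$ and the
differential $v\wedge\partial/\partial s$. Hence
$H^*(Z,\sh O_Z)=\bigwedge(H^1(A,\sh O_A)/kv)$.

Complete $Z$ to a $\mathbf P^1$-bundle $\overline Z$. Embed $\overline Z$
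in $\mathbf P^N$ with $N\ge6$, and hence also in $A\times\mathbf P^N$. Glue
these two varieties along $\overline Z$, and remove
$\overline Z\setminus Z$. The result is a separated scheme $X$ of finite
type. The removed set has codimension at least four in both components, so
its removal does not change their cohomology $H^i(\sh O)$ for $i\le2$. By
the Mayer--Vietoris sequence, $H^1(X,\sh O_X)=kv$ and $H^2(X,\sh O_X)$ is
finite dimensional. So $\sh O_X$ has the hull $k[[t]]$, with versal family
the line bundle $\exp(tv)$.

Suppose that $(S,\sh F_S)$ is an algebraization. Near the origin, the
commutativization of $S$ defines a smooth curve $C$. By Nakayama's lemma,
$\sh F_S$ induces a line bundle on a neighbourhood of $X\times\{0\}$ in
$X\times C$. Restrict it to a slice $A\times\{z\}\subset X$. After
shrinking $C$, we get a morphism $C\to\Pic^0(A)$ whose formal germ
parametrizes the formal subgroup $\exp(tv)$. The Zariski closure of this
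formal subgroup is then an algebraic subgroup of dimension one. This
contradicts the simplicity of $A$.
\end{exc}

\end{document}
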